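\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Bo}{\mathbb{B}_0}
\newcommand{\Co}{\mathbb{C}_0}
\newcommand{\Do}{\mathbb{D}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\dH}{\dot{H}}
\newcommand{\dE}{\dot{E}}
\newcommand{\dB}{\dot{B}}
\newcommand{\Ue}{U_\ee}
\newcommand{\Uoe}{U_{0,\ee}}
\newcommand{\Uoqg}{U_{0,\ee,QG}}
\newcommand{\Uoosc}{U_{0,\ee,osc}}
\newcommand{\tU}{\widetilde{U}_{QG}}
\newcommand{\tUo}{\widetilde{U}_{0,QG}}
\newcommand{\We}{W_\ee}
\newcommand{\de}{\delta_\ee}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
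\newtheorem{rem}{Remark}

\title{A short proof of the quasi-geostrophic asymptotics for a dispersive Boussinesq-type system with large ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charve proved that the rotating, stratified Navier-Stokes system is globally well-posed for small Rossby number $\ee$, and converges at an algebraic rate to the 3D quasi-geostrophic system, for data with $\frac12+\delta$ derivatives whose oscillating part has size $\ee^{-\kappa\delta}$. We give a short, self-contained proof, which is the same whether or not the viscosity equals the thermal diffusivity. It rests on one linear estimate at unit frequency and one product law. It allows every $\kappa<\frac12$, whereas the original argument requires $\kappa<\frac1{4000}$ when the two diffusion coefficients differ.
\end{abstract}

\section{Introduction}

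\subsection{Geophysical fluids}

The Primitive System models a fluid subject to fast rotation and strong vertical stratification. With Rossby number $\ee$ and Froude number $\ee F$, it reads, in $\R_+\times\R^3$,
\begin{equation}
\begin{cases}
\p_t \Ue +\Ue\cdot \n \Ue -L \Ue +\frac{1}{\ee} \cA \Ue=\frac{1}{\ee} (-\n \Phi_\ee, 0),\\
\operatorname{div} v_\ee=0,\\
{\Ue}_{|t=0}=\Uoe.
\end{cases}
\label{PE}\tag{$PE_\ee$}
\end{equation}
Here $\Ue=(v_\ee,\theta_\ee)$ collects the velocity and the potential temperature, and $\Phi_\ee$ is the geopotential. For $\R^4$-valued fields we write $u\cdot\n u'=\sum_{i=1}^3u^i\p_iu'$, and the divergence refers to the first three components. Given $\nu,\nu',F>0$, we set $\nu_0=\min(\nu,\nu')$ and
$$
L(v,\theta)=(\nu\Delta v,\nu'\Delta\theta),\qquad
\cA=\begin{pmatrix}
0 & -1 & 0 & 0\\
1 & 0 & 0 & 0\\
0 & 0 & 0 & F^{-1}\\
0 & 0 & -F^{-1} & 0
\end{pmatrix}.
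$$
We always assume $F\neq1$, which is the dispersive regime. Let $\bP$ be the Leray projector, acting on the velocity, and let $\cB=\bP\cA\bP$. By a solution of \eqref{PE} we mean a divergence-free solution of
\begin{equation}
\p_t\Ue-L\Ue+\tfrac1\ee\cB\Ue=-\bP(\Ue\cdot\n\Ue),\qquad {\Ue}_{|t=0}=\Uoe.
\label{pe2}
\end{equation}

Constants called $C$ or $K$ may depend on $F,\nu,\nu'$ and the regularity indices. Those called $\Bo$ or $\Do$ may also depend on the size $\Co$ of the data. None depends on $\ee$ or on a time interval.

\subsection{Strong solutions}
\label{strong}

For an interval $I$ with left endpoint $t_I$ and for $s<\frac32$, the space $\dE^s(I)$ consists of the continuous $\dH^s$-valued functions such that
$$
\|u\|_{\dE^s(I)}^2=\|u\|_{L^\infty(I;\dH^s)}^2+\nu_0\|u\|_{L^2(I;\dH^{s+1})}^2<\infty.
$$
We omit $I$ when $I=\R_+$. By interpolation, $\dE^{s_1}\cap\dE^{s_2}\hookrightarrow\dE^s$ for $s_1\le s\le s_2$, and
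\begin{equation}
\|u\|_{L^p(I;\dH^{s+2/p})}\le C\|u\|_{\dE^s(I)},\qquad 2\le p\le\infty.
\label{interp}
\end{equation}

Let $\Lambda$ be a Fourier multiplier with $\operatorname{Re}(\Lambda(\xi)\zeta\cdot\bar\zeta)\ge\nu_0|\xi|^2|\zeta|^2$ for all $\zeta\in\mathbb{C}^4$. Since $\cB$ is skew-symmetric, $-L+\frac1\ee\cB$ is an example. The equation $\p_tu+\Lambda u=g$ is an ordinary differential equation for each $\xi$, and its solution obeys
$$
\p_t|\widehat u|^2+\nu_0|\xi|^2|\widehat u|^2\le\nu_0^{-1}|\xi|^{-2}|\widehat g|^2.
$$
Integrating in $t$, and then against $|\xi|^{2s}d\xi$, gives
\begin{equation}
\|u\|_{\dE^s(I)}\le C\big(\|u(t_I)\|_{\dH^s}+\|g\|_{L^2(I;\dH^{s-1})}\big),
\label{energy}
\end{equation}
and continuity in time follows by dominated convergence.

The Sobolev product law (see Section \ref{spaces}) gives
\begin{equation}
\|u\cdot\n u'\|_{L^2(I;\dH^{s-1})}\le C\|u\|_{L^4(I;\dH^1)}\|u'\|_{L^4(I;\dH^{s+\frac12})},\qquad 0\le s\le1.
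\label{sobprod}
\end{equation}
This implies uniqueness in $\dE^{\frac12}([0,T])$ for $\p_tu+\Lambda u=-\Pi(u\cdot\n u)$, for any multiplier $\Pi$ with bounded symbol. Indeed, if two solutions agree at $t_I$, then by \eqref{interp}--\eqref{sobprod}
$$
\|u-u'\|_{L^4(I;\dH^1)}\le C\big(\|u\|_{L^4(I;\dH^1)}+\|u'\|_{L^4(I;\dH^1)}\big)\|u-u'\|_{L^4(I;\dH^1)},
$$
and $[0,T]$ is a finite union of intervals on which the prefactor is less than $1$. This settles all the uniqueness statements below.

\subsection{The limit system, the QG/osc decomposition}

Set $\Delta_F=\p_1^2+\p_2^2+F^2\p_3^2$ and $|\xi|_F^2=\xi_1^2+\xi_2^2+F^2\xi_3^2$. The potential vorticity of $U=(v,\theta)$ is $\Omega(U)=\p_1v^2-\p_2v^1-F\p_3\theta$. Following \cite{Chemin, FC1}, define
$$
\cQ U=(-\p_2,\p_1,0,-F\p_3)\Delta_F^{-1}\Omega(U),\qquad \cP=\bP-\cQ.
$$
A field is \emph{quasi-geostrophic} if $U=\cQ U$ and \emph{oscillating} if $U=\cP U$. Both kinds are divergence-free. We write $\Uoqg=\cQ\Uoe$ and $\Uoosc=\cP\Uoe$. The limit of \eqref{PE} is the 3D quasi-geostrophic system
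\begin{equation}
\begin{cases}
\p_t\tU-\Gamma\tU=-\cQ(\tU\cdot\n\tU),\\
\tU=\cQ\tU,\qquad \widetilde U_{QG|t=0}=\tUo,
\end{cases}
\label{QG}\tag{$QG$}
\end{equation}
where $\Gamma=\Delta\Delta_F^{-1}(\nu\p_1^2+\nu\p_2^2+\nu'F^2\p_3^2)$. The symbol of $-\Gamma$ is at least $\nu_0|\xi|^2$, so Section \ref{strong} applies to \eqref{QG}. The following identities are classical, and we check them in Section \ref{algebra}.

\begin{prop}\label{alg}
Let $\omega(\xi)=\frac{|\xi|_F}{F|\xi|}$, which lies between $1$ and $F^{-1}$.
\begin{enumerate}
\item The symbols of $\cP$ and $\cQ$ are orthogonal projectors, and $\cP\cQ=0$.
\item $\cB\cQ=\cQ\cB=0$ and $\cB^2=-\omega(D)^2\cP$.
\item $L\bP=\bP L$ and $\cQ L\cQ=\Gamma\cQ$.
\item If $U$ is smooth and quasi-geostrophic, then $|\widehat{\Omega(U)}|=|\xi|_F|\widehat U|$ and $\Omega(\cQ(U\cdot\n U))=U\cdot\n\Omega(U)$.
\end{enumerate}
\end{prop}

Convergence to \eqref{QG} for ill-prepared data was established by Charve for weak solutions in \cite{FC1} and for strong solutions in \cite{FC2, FC4}, by adapting the dispersive method of Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. For $\nu=\nu'$ and a small quasi-geostrophic part, Iwabuchi, Mahalov and Takada \cite{IMT} constructed global solutions in $L^4\dot W^{\frac12,3}$ by a fixed point argument.

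The theorem that concerns us is the main result of \cite{FC}. It allows a large quasi-geostrophic part and an oscillating part as large as a negative power of $\ee$. Its proof has two branches. For $\nu=\nu'$, a Leibniz formula with remainder for $|D|^s$ is combined with several Strichartz norms. For $\nu\ne\nu'$, one also truncates the frequencies at scales depending on $\ee$ and expands the eigenvalues of the full linear operator.

The first branch was sharpened in \cite{FCsharp}, with better rates and for $\delta<\frac14$. It is observed there that the truncations prevent a similar gain in the second branch. See \cite{FCcrit} for critical spaces, and \cite{FCmhd} for a recent use of the same Leibniz formula for rotating MHD.

\subsection{Statement of the results}

\begin{thm}\label{Th0}
Let $F\ne1$ and $\nu,\nu'>0$. Let $\Co\ge1$, $\delta\in]0,\frac1{10}]$, $\alpha_0>0$ and $\kappa\in]0,\frac12[$, and set $\eta=\frac12-\kappa$ and $\beta=\frac\eta2$. There exist $\ee_0,\Bo>0$, depending only on these parameters, with the following property. Let $\ee\in]0,\ee_0]$, and let $\Uoe=\Uoqg+\Uoosc$ be divergence-free and such that:
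\begin{enumerate}
\item for some quasi-geostrophic field $\tUo$,
\begin{equation}
\|\Uoqg-\tUo\|_{H^{\frac12+\delta}}\le\Co\ee^{\alpha_0},\qquad\|\tUo\|_{H^{\frac12+\delta}}\le\Co;
\label{hypQG}
\end{equation}
\item $\|\Uoosc\|_{\dH^{\frac12-\delta}\cap\dH^{\frac12+\delta}}\le\Co\ee^{-\kappa\delta}$.
\end{enumerate}
Then \eqref{QG} has a unique global solution $\tU\in\dE^0\cap\dE^{\frac12+\delta}$, and \eqref{PE} has a unique global solution $\Ue$ lying in $\dE^s$ for all $s\in[\frac12-\eta\delta,\frac12+\eta\delta]$. Moreover
$$
\|\Ue-\tU\|_{L^2L^\infty}\le\Bo\,\ee^{\min(\alpha_0,\beta\delta)}.
$$
\end{thm}

\begin{rem}\label{rembesov}
This contains Theorem 1 of \cite{FC} (we use the numbering of the arXiv version). For $\nu=\nu'$ the hypotheses and exponents are the same. For $\nu\ne\nu'$, \cite{FC} requires $\kappa<\frac1{4000}$ and a bound on $\Uoosc$ in $\dB^{\frac12}_{q,q}\cap\dH^{\frac12+\delta}$, with $q=\frac2{1+\delta}$. That norm is stronger than ours because $\dB^{\frac12}_{q,q}\hookrightarrow\dH^{\frac12-\frac32\delta}$.
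\end{rem}

\subsection{Precise statement of the main results}

\subsubsection{Auxiliary systems}

By Proposition \ref{alg}, a solution of \eqref{QG} satisfies
$$
\p_t\tU-L\tU+\tfrac1\ee\cB\tU=-\bP(\tU\cdot\n\tU)+G,\qquad G=\cP(\tU\cdot\n\tU-L\tU).
$$
The defect $G$ is oscillating but not small. As in \cite{FC2, FC} we absorb it in a linear wave, but we do not truncate this wave, even if $\nu\neq\nu'$:
\begin{equation}
\p_t\We-L\We+\tfrac1\ee\cB\We=-G,\qquad {\We}_{|t=0}=\Uoosc.
\label{We}
\end{equation}
Put $V=\tU+\We$ and $H=\We\cdot\n V+\tU\cdot\n\We$. Then $\Ue=V+\de$ solves \eqref{pe2} if and only if
\begin{equation}
\begin{cases}
\p_t\de-L\de+\frac1\ee\cB\de=-\bP\big(\de\cdot\n\de+\de\cdot\n V+V\cdot\n\de+H\big),\\
{\de}_{|t=0}=\Uoqg-\tUo.
\end{cases}
\label{DE}
\end{equation}

\subsubsection{The limit system}

Global existence for \eqref{QG} at this regularity is due to Charve \cite{FC4, FC}, who used real interpolation. We will prove it directly.

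\begin{thm}\label{Th1}
Let $\delta\in]0,\frac12]$, let $\tUo\in H^{\frac12+\delta}$ be quasi-geostrophic, and put $N=\|\tUo\|_{H^{\frac12+\delta}}$. Then \eqref{QG} has a unique global solution in $\dE^0\cap\dE^{\frac12+\delta}$, and
$$
\|\tU\|_{\dE^0}+\|\tU\|_{\dE^{\frac12+\delta}}\le C\big(N+N^{\frac1{2\delta}}\big).
$$
\end{thm}

\subsubsection{Statement for arbitrary $\nu$ and $\nu'$}

\begin{thm}\label{Th2}
Let $F\ne1$, $\nu,\nu'>0$, $\Co\ge1$, $\delta>0$ and $a\in[0,\delta]$, with $\delta+a\le\frac16$. There exist $c_0,\Bo>0$, depending only on these parameters, with the following property. Let $\ee\in]0,1]$, let $\tUo$ be quasi-geostrophic with $\|\tUo\|_{H^{\frac12+\delta}}\le\Co$, and let $\Uoe$ be divergence-free with $\Uoosc\in\dH^{\frac12}$ and
$$
\mu_\ee:=\|\Uoqg-\tUo\|_{H^{\frac12+\delta}}+\ee^{\frac{\delta-a}2}\big(1+\|\Uoosc\|_{\dH^{\frac12+\delta}}\big)\le c_0.
$$
Then \eqref{PE} has a unique global solution $\Ue\in\dE^{\frac12}$. For all $s\in[\frac12-a,\frac12+a]$,
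\begin{equation}
\|\Ue-\tU-\We\|_{\dE^s}\le\Bo\mu_\ee,
\label{cvE}
\end{equation}
and $\Ue\in\dE^s$ provided that $\Uoosc\in\dH^s$. If $a>0$, then also
\begin{equation}
\|\Ue-\tU\|_{L^2L^\infty}\le\Bo\mu_\ee.
\label{cvL}
\end{equation}
\end{thm}

\begin{rem}
If \eqref{hypQG} holds and $\|\Uoosc\|_{\dH^{\frac12+\delta}}\le\Co\ee^{-\gamma}$ with $0\le\gamma<\frac\delta2$, the exponent of convergence is $\min(\alpha_0,\frac\delta2-\gamma-\frac a2)$, with $a>0$ as small as we wish. The choice $a=0$ gives global existence for oscillating parts of size $\frac{c_0}2\ee^{-\delta/2}$ and small $\ee$. For $\nu=\nu'$ such results are in \cite{FCsharp}, for a wider range of $\delta$. For $\nu\ne\nu'$ they appear to be new.
\end{rem}

Two observations make the proof short.
\begin{itemize}
\item The viscous linear operator need not be diagonalized. By scaling it suffices to work at unit frequency, where $L$ is bounded. There $L$ is a source term in the equation for $\cP\We$, and a change of unknown shows that $\cQ\We=O(\ee)$. The first device comes from the low Mach number limit \cite{DG, Danchin}, and the second is an elementary normal form in the spirit of \cite{Schochet}.
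\item All the terms on the right of \eqref{DE} obey the same product law in $L^4\dB^s_{3,2}$, a variant of the space used in \cite{IMT}. In this space $\We$ is small and $\tU$ is bounded. The size of $\tU$ is then handled by the usual subdivision of the time axis (see for instance \cite{GIP}).
\end{itemize}

Section 2 proves Theorems \ref{Th1}, \ref{Th2} and \ref{Th0}, in this order. The appendix lists the textbook facts that we use, and proves Proposition \ref{alg} and the Strichartz estimates. Its last part, which our theorems do not use, recovers the truncated formulation given in Theorem 4 of \cite{FC}.

\section{Proof of the results}

\subsection{The limit system}

Let $s=\frac12+\delta$, and let $J_n$ be the multiplier by the indicator function of $\{|\xi|\le n\}$. The Friedrichs approximation
$$
\p_tu-\Gamma u=-J_n\cQ(u\cdot\n u),\qquad u(0)=J_n\tUo,
$$
is an ordinary differential equation in $J_n\cQ L^2$. By Proposition \ref{alg}, $\Omega=\Omega(u)$ solves $\p_t\Omega-\Gamma\Omega=-J_n(u\cdot\n\Omega)$, and $\|\Omega\|_{\dH^\sigma}$ is equivalent to $\|u\|_{\dH^{\sigma+1}}$. As $u$ is divergence-free,
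\begin{equation}
\frac d{dt}\|u\|_{L^2}^2+2\nu_0\|\n u\|_{L^2}^2\le0,\qquad
\frac d{dt}\|\Omega\|_{L^2}^2+2\nu_0\|\n\Omega\|_{L^2}^2\le0.
\label{two}
\end{equation}
In particular $u$ is global and $\|u\|_{\dE^0}\le CN$. By \eqref{interp}--\eqref{sobprod}, for every $t$,
$$
\|u\|_{\dE^s([0,t])}\le K\big(N+\|u\|_{L^4([0,t];\dH^1)}\|u\|_{\dE^s([0,t])}\big).
$$
Let $T>0$ be the first time at which $K\|u\|_{L^4([0,T];\dH^1)}=\frac12$, with $T=\infty$ if there is none. Then $\|u\|_{\dE^s([0,T[)}\le2KN$.

Suppose that $T<\infty$. H\"older's inequality and \eqref{interp}, with $\frac1p=\frac14-\frac\delta2$, give
$$
\frac1{2K}\le T^{\frac\delta2}\|u\|_{L^p([0,T];\dH^1)}\le CT^{\frac\delta2}N.
$$
Since $\|\Omega(t)\|_{L^2}$ is nonincreasing, it follows that
$$
\|\Omega(T)\|_{L^2}\le T^{-\frac14}\|\Omega\|_{L^4([0,T];L^2)}\le CT^{-\frac14}\le CN^{\frac1{2\delta}}.
$$
By \eqref{two}, $\|u\|_{\dE^1([T,\infty[)}\le CN^{\frac1{2\delta}}$. As $0\le s\le1$, in both cases $u=u_n$ satisfies the bound of Theorem \ref{Th1}, uniformly in $n$.

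By \eqref{sobprod}, $u_n\cdot\n u_n$ and $\p_tu_n$ are bounded in $L^2\dH^{-1}$. The Aubin-Lions lemma provides a subsequence converging in $L^2_{loc}(\R_+\times\R^3)$ to some $\tU$. Then $u_n\cdot\n u_n$ converges weakly to $\tU\cdot\n\tU$ in $L^2\dH^{-1}$, so $\tU$ solves \eqref{QG} and satisfies the same bound. Its nonlinear term lies in $L^2\dH^{-1}\cap L^2\dH^{s-1}$, so $\tU$ is continuous with values in $H^s$ by \eqref{energy}. This proves Theorem \ref{Th1}. $\blacksquare$

\medskip
If $N\le\Co$, then Theorem \ref{Th1} and \eqref{sobprod} give
\begin{equation}
\|G\|_{L^2\dH^{\sigma-1}}\le C\big(1+\|\tU\|_{\dE^{\frac12}}\big)\|\tU\|_{\dE^\sigma}\le\Do,\qquad0\le\sigma\le\tfrac12+\delta.
\label{estG}
\end{equation}
For these $\sigma$, \eqref{energy} shows that $\We\in\dE^\sigma$ whenever $\Uoosc\in\dH^\sigma$.

\subsection{The Primitive System}

We now assume the hypotheses of Theorem \ref{Th2}, with $c_0\le1$.

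\subsubsection{The product law}

Intersections being equipped with the sum of the norms, we set
$$
X=\dH^{\frac12-a}\cap\dH^{\frac12+a},\qquad E(I)=\dE^{\frac12-a}(I)\cap\dE^{\frac12+a}(I),
$$
$$
Z(I)=L^4\big(I;\dB^{\frac12-a}_{3,2}\cap\dB^{\frac12+a}_{3,2}\big).
$$

\begin{lem}\label{prod}
We have $\|u\|_{Z(I)}\le C\|u\|_{E(I)}$. If $u$ is divergence-free and $s=\frac12\pm a$, then
$$
\|u\cdot\n u'\|_{L^2(I;\dH^{s-1})}\le C\|u\|_{Z(I)}\|u'\|_{Z(I)}.
$$
\end{lem}

\noindent\textbf{Proof:} The first claim follows from \eqref{interp} and $\dH^{s+\frac12}\hookrightarrow\dB^s_{3,2}$. For the second, let $\tau_y$ be the translation by $y$. H\"older's inequality gives
$$
\|\tau_y(u\otimes u')-u\otimes u'\|_{L^2}\le\|\tau_yu-u\|_{L^3}\|u'\|_{L^6}+\|u\|_{L^6}\|\tau_yu'-u'\|_{L^3}.
$$
Since $u\cdot\n u'=\sum_i\p_i(u^iu')$, the description \eqref{diff} of Besov norms by differences yields
$$
\|u\cdot\n u'\|_{\dH^{s-1}}\le C\|u\otimes u'\|_{\dH^s}\le C\big(\|u\|_{\dB^s_{3,2}}\|u'\|_{L^6}+\|u\|_{L^6}\|u'\|_{\dB^s_{3,2}}\big).
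$$
We conclude by $\dB^{\frac12-a}_{3,2}\cap\dB^{\frac12+a}_{3,2}\hookrightarrow\dB^{\frac12}_{3,2}\hookrightarrow L^6$ and H\"older's inequality in time. $\blacksquare$

\subsubsection{Estimates for $\We$}

The next result is proved in Section \ref{disp}. It is the only place where $F\ne1$ is used.

\begin{prop}\label{stri}
Let $\delta\in]0,\frac12[$ and $\ee>0$. Let $f_0$ and $g$ be oscillating, and let $f$ solve
\begin{equation}
\p_tf-Lf+\tfrac1\ee\cB f=g,\qquad f_{|t=0}=f_0.
\label{lin}
\end{equation}
If $A=\|f_0\|_{\dH^{\frac12+\delta}}+\|g\|_{L^2\dH^{-\frac12+\delta}}$ is finite, then for all $\vartheta\in[0,\frac16]$,
$$
\|f\|_{L^4\dB^{\frac12+\delta-\vartheta}_{3,2}}\le C\ee^{\frac\vartheta2}A
\qquad\mbox{and}\qquad
\|f\|_{L^2L^\infty}\le C\ee^{\frac\delta2}A.
$$
\end{prop}

We apply it to \eqref{We} with $\vartheta=\delta\pm a$, using \eqref{estG}. This gives
\begin{equation}
\|\We\|_Z+\|\We\|_{L^2L^\infty}\le\Do\mu_\ee.
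\label{estW}
\end{equation}
By Theorem \ref{Th1} and Lemma \ref{prod}, after enlarging $\Do$ we therefore have
\begin{equation}
\|V\|_Z\le\Do,\qquad\sum_{\pm}\|H\|_{L^2\dH^{-\frac12\pm a}}\le\Do\mu_\ee,\qquad\|\de(0)\|_X\le\Do\mu_\ee.
\label{estV}
\end{equation}

\subsubsection{Estimates on $\de$}

Fix an interval $I$ and a divergence-free $d_I\in X$. For divergence-free $d\in E(I)$, let $\Psi(d)$ be the solution on $I$ of
$$
\big(\p_t-L+\tfrac1\ee\cB\big)\Psi(d)=-\bP\big(d\cdot\n d+d\cdot\n V+V\cdot\n d+H\big),\qquad\Psi(d)(t_I)=d_I.
$$
By \eqref{energy}, Lemma \ref{prod} and \eqref{estV}, there is $K\ge1$ such that
\begin{align*}
\|\Psi(d)\|_{E(I)}&\le K\Big(\|d_I\|_X+\Do\mu_\ee+\big(\|d\|_{E(I)}+\|V\|_{Z(I)}\big)\|d\|_{E(I)}\Big),\\
\|\Psi(d)-\Psi(d')\|_{E(I)}&\le K\big(\|d\|_{E(I)}+\|d'\|_{E(I)}+\|V\|_{Z(I)}\big)\|d-d'\|_{E(I)}.
\end{align*}
Let $J$ be the smallest integer larger than $(4K\Do)^4$. By \eqref{estV} we can cut $\R_+$ into consecutive intervals $I_1,\dots,I_J$ with $\|V\|_{Z(I_k)}\le\frac1{4K}$. Put
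$$
\rho_k=(4K)^k\Do\mu_\ee,\qquad0\le k\le J,
$$
and choose $c_0$ so small that $\mu_\ee\le c_0$ implies $\rho_J\le\frac1{4K}$.

If $\|d_{I_k}\|_X\le\rho_{k-1}$, then on the closed ball of radius $\rho_k$ in $E(I_k)$ we have
$$
\|\Psi(d)\|_{E(I_k)}\le2K\rho_{k-1}+\tfrac12\rho_k=\rho_k,
$$
and $\Psi$ is $\frac34$-Lipschitz. Its fixed point solves the equation in \eqref{DE} on $I_k$. For $k<J$, its final value has norm at most $\rho_k$ in $X$, and we take it as $d_{I_{k+1}}$. Starting from $d_{I_1}=\de(0)$, we obtain after $J$ steps a global solution of \eqref{DE} with
$$
\|\de\|_E\le\rho_1+\dots+\rho_J\le\Bo\mu_\ee.
$$
Thus $\Ue=\tU+\We+\de$ solves \eqref{PE} and satisfies \eqref{cvE}. If $|s-\frac12|\le a$ and $\Uoosc\in\dH^s$, in particular if $s=\frac12$, all three summands belong to $\dE^s$.

Finally, if $a>0$, the Cauchy-Schwarz inequality on $\{|\xi|\le1\}$ and on $\{|\xi|>1\}$ gives
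$$
\|\de\|_{L^\infty}\le C\|\widehat{\de}\|_{L^1}\le C\big(\|\de\|_{\dH^{\frac32-a}}+\|\de\|_{\dH^{\frac32+a}}\big).
$$
Hence $\|\de\|_{L^2L^\infty}\le C\|\de\|_E$, and \eqref{cvL} follows from \eqref{estW}. This proves Theorem \ref{Th2}. $\blacksquare$

\subsection{Proof of Theorem \ref{Th0}}

The assertion on \eqref{QG} is Theorem \ref{Th1}. For the rest, take $a=\eta\delta$ in Theorem \ref{Th2}. Then $\delta+a<\frac3{20}<\frac16$ and $\frac{\delta-a}2-\kappa\delta=\beta\delta$, so that
$$
\mu_\ee\le3\Co\,\ee^{\min(\alpha_0,\beta\delta)}.
$$
This is at most $c_0$ for small $\ee$, and the conclusions follow. $\blacksquare$

\begin{rem}
When $\nu=\nu'$ we have $\cP L\tU=0$, and $\We$ is exactly the wave used in \cite{FC}. With the above choice of $a$, Theorem \ref{Th2} then gives every assertion of Theorem 3 of \cite{FC}, where $\gamma=\kappa\delta$.
\end{rem}

\section{Appendix}

\subsection{Sobolev and Besov spaces}
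\label{spaces}

Let $\dot\Delta_j$, $j\in\Z$, be the homogeneous dyadic blocks. They localize the frequencies to $2^j\cC$, where $\cC=\{\frac34\le|\xi|\le\frac83\}$. The norm of $\dB^s_{p,r}$ is $\|(2^{js}\|\dot\Delta_ju\|_{L^p})_j\|_{\ell^r}$, and $\dB^s_{2,2}=\dH^s$. We use the following facts on $\R^3$, all from Chapter 2 of \cite{BCD}.
\begin{itemize}
\item If $p_1\le p_2$ and $r_1\le r_2$, then $\dB^s_{p_1,r_1}\hookrightarrow\dB^{s-3(1/p_1-1/p_2)}_{p_2,r_2}$.
\item $\dB^0_{p,2}\hookrightarrow L^p$ for $2\le p<\infty$, and $\dB^0_{p,p}\hookrightarrow L^p$ for $1\le p\le2$.
\item If $s_1,s_2\in]-\frac32,\frac32[$ and $s_1+s_2>0$, then $\|uu'\|_{\dH^{s_1+s_2-\frac32}}\le C\|u\|_{\dH^{s_1}}\|u'\|_{\dH^{s_2}}$. The case $(s_1,s_2)=(1,s-\frac12)$ gives \eqref{sobprod}.
\item For $0<s<1$ and $1\le p\le\infty$ (\cite{BCD}, Theorem 2.36),
\begin{equation}
\|u\|_{\dB^s_{p,2}}^2\simeq\int_{\R^3}\|\tau_yu-u\|_{L^p}^2\,\frac{dy}{|y|^{3+2s}}.
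\label{diff}
\end{equation}
\end{itemize}

\subsection{Projectors: proof of Proposition \ref{alg}}
\label{algebra}

For $\xi\neq0$, consider the orthonormal vectors
$$
\mathbf n=\frac{(\xi_1,\xi_2,\xi_3,0)}{|\xi|},\qquad\mathbf m=\frac{(-\xi_2,\xi_1,0,-F\xi_3)}{|\xi|_F}.
$$
The symbols of $\bP$, $\cQ$ and $\cP$ are the orthogonal projectors onto $\mathbf n^\perp$, the line spanned by $\mathbf m$, and $\{\mathbf n,\mathbf m\}^\perp$. This gives point 1. Point 3 holds because $\mathbf n$ is an eigenvector of the symmetric matrix $L(\xi)$ and $L(\xi)\mathbf m\cdot\mathbf m=\Gamma(\xi)$.

The vector $\cA\mathbf m=-(\xi,0)/|\xi|_F$ is parallel to $\mathbf n$. So the real skew-symmetric matrix $\cB(\xi)$ vanishes on $\mathbf n$ and $\mathbf m$, and acts on the plane $\{\mathbf n,\mathbf m\}^\perp$ as a quarter turn multiplied by some real $\lambda$. In an orthonormal basis beginning with $\mathbf n$, it is obtained from $\cA$ by setting the first row and column to zero. Comparing Hilbert-Schmidt norms,
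$$
\lambda^2=\tfrac12|\cA|_{HS}^2-|\cA\mathbf n|^2=1+F^{-2}-\frac{\xi_1^2+\xi_2^2+F^{-2}\xi_3^2}{|\xi|^2}=\omega(\xi)^2,
$$
which proves point 2.

We have $\widehat{\Omega(U)}=i|\xi|_F\,\mathbf m\cdot\widehat U$. This gives the first identity of point 4, as well as $\Omega\circ\cQ=\Omega$. If $U=(-\p_2,\p_1,0,-F\p_3)\phi$, then $\Omega(U)=\Delta_F\phi$ and $U\cdot\n=\{\phi,\cdot\}$, where $\{\phi,\psi\}=\p_1\phi\,\p_2\psi-\p_2\phi\,\p_1\psi$. Since $\{\p_i\phi,\p_i\phi\}=0$,
$$
\Omega(U\cdot\n U)=\p_1\{\phi,\p_1\phi\}+\p_2\{\phi,\p_2\phi\}+F^2\p_3\{\phi,\p_3\phi\}=\{\phi,\Delta_F\phi\}.\quad\blacksquare
$$

\subsection{Dispersion and Strichartz estimates}
\label{disp}

\subsubsection{The inviscid group}

The decay estimate \eqref{decay} below is known, see \cite{IMT, FCsharp}. We derive it from van der Corput's lemma (\cite{Stein}, Chapter VIII, \S1.2): if $\psi$ is real and smooth with $|\psi''|\ge\lambda>0$ on an interval, and $b$ is smooth with compact support in that interval, then $|\int e^{i\psi}b|\le C\lambda^{-\frac12}\|b'\|_{L^1}$ with an absolute constant $C$.

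\begin{lem}\label{free}
If $u\in L^2$ is oscillating with spectrum in $\cC$, then
$$
\int_0^\infty e^{-t}\|e^{-\frac t\ee\cB}u\|_{L^\infty}^2\,dt\le C\ee^{\frac12}\|u\|_{L^2}^2.
$$
\end{lem}

\noindent\textbf{Proof:} We first show that the Hessian $\n^2\omega(\xi)$ is never the zero matrix. If it were, Euler's identity would give $\n\omega(\xi)=-\n^2\omega(\xi)\xi=0$. Now $F^2\omega^2=1+(F^2-1)\varrho$ with $\varrho=\xi_3^2/|\xi|^2$. As $F\ne1$, both $\n\varrho$ and $\Delta\varrho$ would vanish at $\xi$. This is impossible, because
$$
|\xi|^2|\n\varrho|^2=4\varrho(1-\varrho)\qquad\mbox{and}\qquad|\xi|^2\Delta\varrho=2-6\varrho.
$$

Let $\varphi\in C_c^\infty(\R^3\setminus\{0\})$ be real and equal to $1$ on $\cC$. Its support is covered by finitely many balls, on each of which $|(\mathbf e\cdot\n)^2\omega|$ has a positive lower bound for some fixed unit vector $\mathbf e$. Take a partition of unity and apply van der Corput's lemma along the lines parallel to $\mathbf e$. A linear phase does not affect second derivatives, so
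\begin{equation}
\sup_{x\in\R^3}\Big|\int e^{ix\cdot\xi+i\tau\omega(\xi)}\varphi(\xi)^2\,d\xi\Big|\le C|\tau|^{-\frac12}.
\label{decay}
\end{equation}

Next comes the usual $TT^*$ argument. Let $T(t)=e^{-\frac t2}e^{\pm i\frac t\ee\omega(D)}\varphi(D)$ for $t\ge0$. By \eqref{decay} and $t+t'\ge|t-t'|$,
$$
\|T(t)T(t')^*\|_{L^1\to L^\infty}\le C\ee^{\frac12}k(t-t'),\qquad k(t)=e^{-\frac{|t|}2}|t|^{-\frac12}\in L^1(\R).
$$
For any test function $\psi$, Young's inequality then gives
$$
\Big\|\int_0^\infty T(t)^*\psi(t)\,dt\Big\|_{L^2}^2\le C\ee^{\frac12}\iint k(t-t')\|\psi(t)\|_{L^1}\|\psi(t')\|_{L^1}\,dt\,dt'\le C\ee^{\frac12}\|\psi\|_{L^2L^1}^2.
$$
By duality, $T$ maps $L^2$ to $L^2L^\infty$ with norm at most $C\ee^{\frac14}$. This proves the lemma, since Proposition \ref{alg} gives
$$
e^{-\tau\cB}u=\cos(\tau\omega(D))u-\sin(\tau\omega(D))\,\omega(D)^{-1}\cB u,
$$
and $\omega(D)^{-1}\cB$ is bounded on $L^2$. $\blacksquare$

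\subsubsection{The viscous system at unit frequency}

\begin{lem}\label{unit}
Let $f$ solve \eqref{lin}, where $f_0$ and $g$ are oscillating with spectrum in $\cC$. Put $A_0=\|f_0\|_{L^2}+\|g\|_{L^2L^2}$. Then, for all $\ee>0$,
$$
\|f\|_{L^2L^\infty}\le C\min(1,\ee)^{\frac14}A_0\qquad\mbox{and}\qquad\|f\|_{L^4L^3}\le C\min(1,\ee)^{\frac1{12}}A_0.
$$
\end{lem}

\noindent\textbf{Proof:} On functions with spectrum in $\cC$, all the multipliers below are bounded in $L^2$, and $\|\cdot\|_{L^\infty}\le C\|\cdot\|_{L^2}$. By \eqref{energy},
\begin{equation}
\|f\|_{L^pL^2}\le CA_0,\qquad2\le p\le\infty.
\label{en0}
\end{equation}
Since $\|f\|_{L^4L^3}\le\|f\|_{L^2L^\infty}^{1/3}\|f\|_{L^8L^2}^{2/3}$, it suffices to prove the first estimate. By \eqref{en0} we may assume $\ee\le1$.

The field $f$ is divergence-free, so $f=w+z$ with $w=\cP f$ and $z=\cQ f$. Put $h=g+\cP Lf$, so that $\|h\|_{L^2L^2}\le CA_0$. By Proposition \ref{alg},
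$$
\begin{cases}
\p_tw+\frac1\ee\cB w=h,&w(0)=f_0,\\
\p_tz-\Gamma z=\cQ Lw,&z(0)=0.
\end{cases}
$$

\emph{The oscillating part.} Add $w$ to both sides of the first equation. Duhamel's formula becomes
$$
w(t)=e^{-t}e^{-\frac t\ee\cB}f_0+\int_0^te^{-(t-t')}e^{-\frac{t-t'}\ee\cB}(h+w)(t')\,dt',
$$
and the Cauchy-Schwarz inequality gives
$$
\|w(t)\|_{L^\infty}^2\le2e^{-t}\|e^{-\frac t\ee\cB}f_0\|_{L^\infty}^2+2\int_0^te^{-(t-t')}\|e^{-\frac{t-t'}\ee\cB}(h+w)(t')\|_{L^\infty}^2\,dt'.
$$
We integrate in $t$ and apply Lemma \ref{free} to $f_0$ and to each $(h+w)(t')$:
$$
\|w\|_{L^2L^\infty}^2\le C\ee^{\frac12}\big(\|f_0\|_{L^2}^2+\|h+w\|_{L^2L^2}^2\big)\le C\ee^{\frac12}A_0^2.
$$

\emph{The quasi-geostrophic part.} Let $\cM=-\omega(D)^{-2}\cQ L\cB$, so that $\cM\cB w=\cQ Lw$. The coupling term cancels in the equation for $y=z+\ee\cM w$:
$$
\p_ty-\Gamma y=\ee\cM(h-\Gamma w),\qquad y(0)=\ee\cM f_0.
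$$
By \eqref{energy} and \eqref{en0}, $\|y\|_{L^2L^2}\le C\ee A_0$. Hence $\|z\|_{L^2L^\infty}\le C\|z\|_{L^2L^2}\le C\ee A_0$. $\blacksquare$

\subsubsection{Proof of Proposition \ref{stri}}

Let $A_j=\|\dot\Delta_jf_0\|_{L^2}+2^{-j}\|\dot\Delta_jg\|_{L^2L^2}$, so that $\sum_j2^{j(1+2\delta)}A_j^2\le CA^2$. The function $(\dot\Delta_jf)(4^{-j}t,2^{-j}x)$ has spectrum in $\cC$. As $L$ and $\cB$ are homogeneous of degrees $2$ and $0$, it solves \eqref{lin} with $4^j\ee$ in place of $\ee$ and with force $4^{-j}(\dot\Delta_jg)(4^{-j}t,2^{-j}x)$. The size of its data, in the sense of Lemma \ref{unit}, is $2^{\frac{3j}2}A_j$. Applying that lemma and undoing the scaling, we get
$$
\|\dot\Delta_jf\|_{L^4L^3}\le C\min(1,4^j\ee)^{\frac1{12}}A_j,\qquad
\|\dot\Delta_jf\|_{L^2L^\infty}\le C\min(1,4^j\ee)^{\frac14}2^{\frac j2}A_j.
$$
For $0\le\vartheta\le\frac16$ we have $\min(1,4^j\ee)^{\frac1{12}}\le\ee^{\frac\vartheta2}2^{j\vartheta}$. By Minkowski's inequality,
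$$
\|f\|_{L^4\dB^{\frac12+\delta-\vartheta}_{3,2}}^2\le\sum_j2^{j(1+2\delta-2\vartheta)}\|\dot\Delta_jf\|_{L^4L^3}^2\le C\ee^\vartheta A^2.
$$
By the triangle and Cauchy-Schwarz inequalities,
$$
\|f\|_{L^2L^\infty}\le CA\Big(\sum_j\min(1,4^j\ee)^{\frac12}4^{-j\delta}\Big)^{\frac12}\le C\ee^{\frac\delta2}A.
$$
In the last step we split the sum at $4^j\ee=1$ into two geometric series, which converge because $0<\delta<\frac12$. $\blacksquare$

\subsection{Complement: the truncated waves}

Theorem 4 of \cite{FC}, the detailed statement for $\nu\ne\nu'$, involves a truncated wave $\We^T$. We show here that it also follows from Theorem \ref{Th2}. Its parameters satisfy
$$
0<\delta\le\tfrac12,\qquad0<m\le\tfrac1{100},\qquad0<2\eta\le\tfrac Mm\le\tfrac1{10+2\delta},\qquad0<\gamma\le\tfrac{M\delta}4.
$$
It assumes \eqref{hypQG} and $\|\Uoosc\|_{\dB^{1/2}_{q,q}\cap\dH^{1/2+\delta}}\le\Co\ee^{-\gamma}$, with $q=\frac2{1+\delta}$. It asserts that, for small $\ee$ and $|s-\frac12|\le\eta\delta$, we have $\Ue\in\dE^s$ and
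$$
\|\Ue-\tU-\We^T\|_{\dE^s}+\|\Ue-\tU\|_{L^2L^\infty}\le\Bo\,\ee^{\min(\alpha_0,\frac{M\delta}4)}.
$$
To define $\We^T$, let $R=\ee^{-M}$ and $r=\ee^m$, and let $\chi$ be a smooth compactly supported cut-off equal to $1$ near $0$. Let $\bP_2(\xi)$ be the spectral projector for the real eigenvalue of $L(\xi)-\frac1\ee\cB(\xi)$ on $\mathbf n^\perp$. Then $\We^T$ solves \eqref{We} with $\chi(\frac{|D|}R)(1-\chi(\frac{|D_3|}r))(\mathrm{Id}-\bP_2)$ applied to the datum and to the force.

By Remark \ref{rembesov}, $\|\Uoosc\|_{\dH^\sigma}\le\Do\ee^{-\gamma}$ for $|\sigma-\frac12|\le\delta$. Since $\eta<\frac1{20}$ and $M<\frac1{1000}$, Theorem \ref{Th2} applies with $(\frac\delta5,\eta\delta)$ in place of $(\delta,a)$, and $\mu_\ee\le\Do\ee^{\min(\alpha_0,\frac\delta{14})}$. This proves the assertion with $\We$ in place of $\We^T$, at a better rate.

It remains to check that $\|\We-\We^T\|_{\dE^s}\le\Do R^{-\frac\delta4}$. By \eqref{energy}, it suffices to bound the three discarded pieces of $(\Uoosc,G)$ in $\dH^s\times L^2\dH^{s-1}$. We use \eqref{estG}, $\ee^{-\gamma}\le R^{\frac\delta4}$ and $r\le R^{-10}$.
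\begin{itemize}
\item The high frequencies contribute at most $\Do R^{-(1-\eta)\delta}\ee^{-\gamma}$.

\item On $\mathbf n^\perp$, the matrix $\cB(\xi)$ is normal with eigenvalues $0,\pm i\omega$. Integrating the resolvent of $\cB(\xi)-\ee L(\xi)$ over the circle of radius $\frac12\min(1,F^{-1})$ about $0$ gives $|\bP_2(\xi)-\cQ(\xi)|\le C\ee R^2$ for $|\xi|\le CR$ and small $\ee$. As $\cQ\Uoosc=\cQ G=0$, the $\bP_2$ piece contributes at most $\Do\ee^{1-2M-\gamma}$.

\item The last piece has spectrum in $S=\{|\xi|\le CR,\ |\xi_3|\le Cr\}$. By the H\"older and Hausdorff-Young inequalities, the datum contributes at most
$$
C\big\||\xi|^{s-\frac12}\big\|_{L^{2/\delta}(S)}\big\||D|^{\frac12}\Uoosc\big\|_{L^q}\le\Do(rR^{2+2\eta})^{\frac\delta2}\ee^{-\gamma},
$$
and the quadratic part of $G$ at most
$$
CR^s|S|^{\frac16}\|\tU\otimes\tU\|_{L^2L^{3/2}}\le CR^{-\frac13}\|\tU\|_{L^\infty L^2}\|\tU\|_{L^2L^6}\le\Do R^{-\frac13}.
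$$
Finally $\cP L\tU=(\nu'-\nu)\cP(0,0,0,\Delta\tU^4)$ has Fourier transform bounded by $C|\xi_3||\xi||\widehat{\tU}|$. Since $|\xi_3|\le Cr^s|\xi|^{1-s}$ on $S$, it contributes at most $Cr^s\|\tU\|_{L^2\dH^1}$.
\end{itemize}
Each of these quantities is at most $\Do R^{-\frac\delta4}=\Do\ee^{\frac{M\delta}4}$. $\blacksquare$

\end{document}
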